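\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\st}{\mathrm{st}}

\title{On the Knaster-Tarski Principle in Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Knaster-Tarski principle asserts that monotone maps on chain-complete
posets have fixed points, and the Bourbaki-Witt principle asserts the same of
progressive maps. Bauer and Lumsdaine showed that the second implies the first
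intuitionistically, and left the converse open.

We show that the converse fails, both in IZF and in toposes with dependent
choice. We also determine all intermediate propositional logics from which
either principle follows. Bourbaki-Witt follows only from classical logic,
whereas Knaster-Tarski follows from exactly the finite-valued G\"odel logics.
\end{abstract}

\section{Introduction}

Classically, an endomap $f$ of a chain-complete poset has a fixed point if it
is monotone (Knaster-Tarski), and also if it is \emph{progressive}, meaning
that $x\le f(x)$ for all $x$ (Bourbaki-Witt). One argument proves both
theorems: iterate $f$ along an ordinal too large to inject into the poset.

Neither theorem is intuitionistically provable. Rosolini~\cite{Ros} gave a
model of IZF in which the trichotomous ordinals form a set, which refutes
Bourbaki-Witt. Bauer~\cite{Bau} refuted both in the effective topos, although
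Pataraia~\cite{Pat} had proved the directed-complete version of Knaster-Tarski
constructively. Bauer and Lumsdaine~\cite{BL} then showed that Bourbaki-Witt
has a counterexample if and only if the trichotomous ordinals form a set, that
it holds in cocomplete toposes, and that it implies Knaster-Tarski. They asked
whether the last implication can be reversed~\cite[\S3.1]{BL}. Their models do
not decide this, since both principles hold in cocomplete toposes and both fail
in realisability toposes.

We answer the question negatively, by constructing a topos in which
Knaster-Tarski holds although the trichotomous ordinals form a set. The
separation is one case of a complete classification. If the axioms of an
intermediate propositional logic are added to topos logic or to IZF, then the
two principles are provable as follows (Theorem~\ref{thm:main}).
\begin{center}
\begin{tabular}{lcc}
 & Knaster-Tarski & Bourbaki-Witt\\ \hline
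classical logic & yes & yes\\
$n$-valued G\"odel logic, $3\le n<\omega$ & yes & no\\
every other intermediate logic & no & no
\end{tabular}
\end{center}
Each ``no'' is witnessed by a model containing a map with no fixed points at
all. The last row includes Dummett's logic, the intersection of the logics in
the row above it.

The reason for the difference is that a monotone recursion can have a least
solution along a linear order which is not well-founded. Finite-valued G\"odel
logics supply long linear orders together with such solutions. They do not
supply long trichotomous ordinals.

\subsection{Overview}

Section~\ref{sec:prelim} fixes terminology and recalls what we need about
intermediate logics. In Section~\ref{sec:constructive} we derive Knaster-Tarski
from each finite-valued G\"odel logic. We also settle the question raised at
the end of~\cite{BL}: Bourbaki-Witt does imply that ordinal iteration reaches a
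fixed point up to double negation.

In Section~\ref{sec:models} we build a family of toposes from ultrafilters. One
of them separates the two principles, and three others account for the last row
of the table. We then transfer the counterexamples to IZF and assemble the
classification.

\section{Preliminaries}
\label{sec:prelim}

Constructive arguments take place in the internal logic of an elementary topos,
without choice. Statements about all posets are schemata, with parameters
allowed. Arguments about toposes and logics take place in ZFC.

We use the definitions of~\cite{BL}. A \emph{chain} is a subset of a poset in
which $x\le y\lor y\le x$ for any two elements, and a poset is
\emph{chain-complete} if all chains, inhabited or not, have suprema. A point
$x$ is \emph{pre-fixed} for $f$ if $f(x)\le x$, and \emph{post-fixed} if
$x\le f(x)$. The least pre-fixed point of a monotone map, when it exists, is
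fixed. The two principles are:
\begin{quote}
\textbf{KT}: \emph{Every monotone endomap of a chain-complete poset has a
fixed point.}

\textbf{BW}: \emph{Every progressive endomap of a chain-complete poset has a
fixed point.}
\end{quote}
Asking for a fixed point above a given post-fixed point $x$ changes nothing,
since $\{y\mid x\le y\}$ is again chain-complete. A \emph{counterexample} to
either principle is a poset and map as in its hypothesis, with
$\forall x.\,f(x)\ne x$.

A relation $<$ is \emph{inductive} if it satisfies well-founded induction for
all predicates. A \emph{trichotomous ordinal} is a transitive inductive
relation with $x<y\lor x=y\lor y<x$. A proposition $p$ is \emph{stable} if
$\neg\neg p\to p$, and \emph{dense} if $\neg\neg p$. \emph{Weak excluded
middle} is the axiom $\neg p\lor\neg\neg p$. It makes stable propositions
decidable.

An \emph{intermediate logic} $L$ is a consistent extension of intuitionistic
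propositional logic closed under substitution and modus ponens. A topos
\emph{validates} $L$ if all its subobject lattices do, and $\mathrm{IZF}+L$ is
IZF with all instances of the theorems of $L$. For $n\ge2$, the \emph{G\"odel
logic} $\G_n$ is the logic of the $n$-element linearly ordered Heyting algebra.
Thus $\G_2$ is classical logic, and every $\G_n$ contains weak excluded middle.
Dummett's logic is $\bigcap_n\G_n$.

Call a nontrivial Heyting algebra \emph{prime} if $a\lor b=\top$ implies
$a=\top$ or $b=\top$. Every Heyting algebra embeds in the product of its prime
quotients. Since $\G_n$ contains $(p\to q)\lor(q\to p)$ and
$\bigvee_{i<n}(p_i\to p_{i+1})$, its prime models are linear and have at most
$n$ elements.

The \emph{fork} is the Kripke frame consisting of a root below two incomparable
nodes. The \emph{diamond} is the fork with a top node added. The following
facts are known (see~\cite{DM,PS}), and we include a proof for convenience.

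\begin{lemma}\label{lem:logics}
Let $L$ be an intermediate logic. If $L\neq\G_2$, then $L\subseteq\G_3$. If $L$
is none of the $\G_n$, then $L$ is valid in the fork, or in the diamond, or in
all finite linear frames.
\end{lemma}

\begin{proof}
A non-classical $L$ has a prime model with an element $a\ne\bot,\top$, and
$\{\bot,a\lor\neg a,\top\}$ is a three-element subalgebra of it.

For the second claim, suppose first that all prime models of $L$ are linear.
Any subset of a linear algebra containing $\bot$ and $\top$ is a subalgebra.
Hence either $L$ holds in all finite linear algebras, or $L$ is some $\G_n$.

Otherwise take a non-linear prime model. If some $a\ne\bot$ has
$\neg a\ne\bot$, put $c=\neg a$ and $d=\neg\neg a$. If not, choose incomparable
$a,b$ and put $c=a\to b$ and $d=b\to a$. In both cases $c\lor d\ne\top$,
$(c\to d)=d$, $(d\to c)=c$, and $c\land d$ is either $\bot$ or dense. So
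$\{\bot,c\land d,c,d,c\lor d,\top\}$ is a subalgebra, isomorphic to the algebra
of up-sets of the fork or of the diamond, respectively.
\end{proof}

\section{Fixed points in the constructive setting}
\label{sec:constructive}

\subsection{Iteration along a linear order}

Consider the following stability principle.
\begin{quote}
\textbf{(S)}: \emph{For a monotone endomap $h$ of a chain-complete poset, the
proposition ``$h$ has a least pre-fixed point'' is stable.}
\end{quote}

\begin{proposition}\label{prop:stable}
Weak excluded middle and \textup{(S)} together imply KT.
\end{proposition}

\begin{proof}
Let $g:Q\to Q$ be monotone, with $Q$ chain-complete, and let $\eta:Q\to aQ$ be
the $\neg\neg$-sheafification. The $\neg\neg$-sheaves form a Boolean topos. By
Hartogs' theorem, which needs no choice, that topos has a well-ordered object
$W$ with no injection into $aQ$. In the ambient logic, $=$ and $<$ are stable
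on $W$, and $W$ satisfies induction for stable predicates. By weak excluded
middle, $=$ and $<$ are decidable, so $W$ is trichotomous.

For a down-closed $I\subseteq W$, the monotone maps $I\to Q$ form a
chain-complete poset under the pointwise order. It has the monotone endomap
\[
 \Phi_I(x)(\alpha)=\sup\{g(x(\beta))\mid\beta<\alpha\},
\]
where the supremum exists because $g\circ x$ is monotone and $W$ is linear.
Pre-fixed points of $\Phi_I$ restrict to pre-fixed points on smaller
down-closed sets. Call $I$ \emph{good} if $\Phi_I$ has a least pre-fixed point
$x_I$, and write $\dn\alpha=\{\beta\mid\beta\le\alpha\}$. We make three
observations.

\begin{enumerate}
\item \emph{If $\alpha\in I$ and both $I$ and $\dn\alpha$ are good, then $x_I$
extends $x_{\dn\alpha}$.} Certainly $x_{\dn\alpha}\le x_I$ on $\dn\alpha$. Let
$y$ agree with $x_{\dn\alpha}$ on the decidable subset $\dn\alpha$ and with
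$x_I$ elsewhere. Then $y$ is monotone and $y\le x_I$, from which it follows
that $y$ is pre-fixed. Hence $x_I\le y$.

\item \emph{If $\dn\alpha$ is good for all $\alpha\in I$, then $I$ is good.} By
the first observation the maps $x_{\dn\alpha}$ are compatible. Their union is
monotone, pre-fixed, and below every pre-fixed point.

\item \emph{If $I=\{\beta\mid\beta<\alpha\}$ is good, then so is $\dn\alpha$.}
Extend $x_I$ by the value $\sup_{\beta<\alpha}g(x_I(\beta))$ at $\alpha$. The
extension is monotone because $x_I$ is fixed by $\Phi_I$, and it is the least
pre-fixed point by construction.
\end{enumerate}

By (S), ``$\dn\alpha$ is good'' is a stable predicate, so it holds for all
$\alpha$ by induction. Therefore $W$ is good. Put $x=x_W$. If $q$ is pre-fixed
for $g$, then the constant map at $q$ is pre-fixed for $\Phi_W$, so
$x(\alpha)\le q$ for all $\alpha$.

Suppose that $g$ has no least pre-fixed point. If $\alpha<\beta$ and
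$x(\alpha)=x(\beta)$, then $g(x(\alpha))\le x(\beta)=x(\alpha)$, and
$x(\alpha)$ would be one. Thus $\alpha<\beta$ implies $x(\alpha)\ne x(\beta)$.
Since $\eta(q)=\eta(q')$ is equivalent to $\neg\neg(q=q')$, the map
$\eta\circ x:W\to aQ$ is injective, a contradiction. By (S) again, $g$ has a
least pre-fixed point.
\end{proof}

\subsection{Knaster-Tarski follows from finite-valued G\"odel logics}

\begin{theorem}\label{thm:godel}
For each $n\ge2$, every topos validating $\G_n$ satisfies KT.
\end{theorem}

\begin{proof}
We use induction on $n$, for all toposes at once. By
Proposition~\ref{prop:stable} it suffices to prove (S), which is trivial for
$n=2$. Let $n>2$, let $h$ be a monotone endomap of a chain-complete poset $M$,
and let $p$ be the proposition that $h$ has a least pre-fixed point. Slices
inherit $\G_n$, so we may assume that there are no parameters and that $p$ is
dense. We must prove $p$.

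Let $M'$ consist of the $x\in M$ such that
\[
 x\le h(x),\qquad \forall y.\,(h(y)\le y\to x\le y),\qquad p\to h(x)\le x.
\]
It is closed under $h$. Let $D$ be the set of least pre-fixed points of $h$,
which has at most one element. If $p$ holds then $M'=D$ is a singleton. So for
a chain $C\subseteq M'$, the set $C\cup D$ is a chain. Its supremum in $M$
satisfies the three conditions, and is the supremum of $C$ in $M'$. Thus $M'$
is chain-complete.

As $M'$ is a singleton over $p$, it is a sheaf for the closed topology
$q\mapsto q\lor p$, and its order is a closed subobject of $M'\times M'$. It is
chain-complete in the closed subtopos too. Indeed a chain there satisfies
$x\le y\lor y\le x\lor p$, and the last disjunct implies the first.

The closed subtopos validates $\G_{n-1}$. To see this, note that its subobject
lattices are intervals $[p,\top]$ in subobject lattices of the original topos.
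Each of the latter embeds in a product of nontrivial linear algebras with at
most $n$ elements. Being dense, $p$ differs from $\bot$ in every factor, so the
interval embeds in a product of linear algebras with at most $n-1$ elements.

By the induction hypothesis $h$ has a fixed point in $M'$ in the logic of the
subtopos. That is, $p\lor\exists x\in M'.\,h(x)=x$. A fixed point in $M'$ is a
least pre-fixed point in $M$, so $p$ holds in either case.
\end{proof}

\subsection{Bourbaki-Witt and inductive subsets}

Given a set with a relation $<$, write $C\sqsubseteq D$ if $C$ is a down-closed
subset of $D$. Call a subset \emph{inductive} if the restriction of $<$ to it
is. The inductive subsets form a chain-complete poset under $\sqsubseteq$: each
member of a chain is down-closed in the union, so the union is inductive and is
the supremum. This is the source of our counterexample to BW, which is a
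variant of the successor map on the ordinals used in~\cite{BL}.

\begin{lemma}\label{lem:bound}
Let $<$ be transitive and irreflexive on $\Lambda$. If a function $b$ assigns a
strict upper bound to every inductive subset of $\Lambda$, then BW has a
counterexample.
\end{lemma}

\begin{proof}
The element $b(C)$ is not in $C$ and is below no element of $C\cup\{b(C)\}$. So
$C\mapsto C\cup\{b(C)\}$ is a progressive map on the inductive subsets, without
fixed points.
\end{proof}

Bauer and Lumsdaine showed that BW does not guarantee an ordinal along which
iteration reaches a fixed point, and left the double-negated statement
open~\cite[\S4.4]{BL}. The same construction settles it. Recall that the
iteration of $f$ along a trichotomous ordinal is given by
$\tilde f(y)=\sup_{x<y}f(\tilde f(x))$.

\begin{proposition}
Assume BW. For every progressive map $f$ on a chain-complete poset $P$ there is
a trichotomous ordinal along which the iteration of $f$ has a supremum $t$ with
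$\neg\neg(f(t)=t)$.
\end{proposition}

\begin{proof}
Write $x\prec y$ for the transitive relation $f(x)\le y$. A \emph{tower} is a
subset $C\subseteq P$ which is a trichotomous ordinal under $\prec$, and in
which each $y$ is the supremum of $\{f(x)\mid x\in C,\ x\prec y\}$. Towers are
closed under unions of $\sqsubseteq$-chains. For a tower $C$ the set $f[C]$ is
a chain, say with supremum $t_C$, and $x\prec t_C$ for all $x\in C$. If
$f(t_C)\ne t_C$, then $t_C\prec x$ holds for no $x\in C\cup\{t_C\}$. Hence
\[
 C\longmapsto C\cup\{t_C\mid f(t_C)\ne t_C\}
\]
is a progressive map on towers. Let $C$ be a fixed point of it. If
$f(t_C)\ne t_C$, then $t_C\in C$ and so $t_C\prec t_C$, a contradiction.
Finally, the iteration of $f$ along $C+1$ has supremum $t_C$.
\end{proof}

In a topos, the ordinals $C+1$, indexed by the towers with
$\neg\neg(f(t_C)=t_C)$, form the inhabited family asked for in~\cite{BL}.

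\section{Topos models}
\label{sec:models}

Our counterexamples come from a large regular cardinal whose internal chains,
or internal inductive subsets, are externally small. This idea is
Bauer's~\cite{Bau}. To combine it with strong propositional axioms we use
ultrafilters in place of realisers. Toposes with nonstandard numbers and a
standardness predicate were constructed by Moerdijk~\cite{Moe} and by van den
Berg~\cite{vdB}, whose Herbrand topos satisfies weak excluded middle (see
also~\cite{Joh}) and suggested the use of nonstandard numbers in
Theorem~\ref{thm:separation}. The supported sets below resemble the external
sets of nonstandard set theory~\cite{KR}.

\subsection{A family of triposes}

Recall that a \emph{tripos} over $\Set$ is a contravariant functor from sets to
Heyting algebras, whose substitution maps have both adjoints satisfying the
Beck-Chevalley condition, and which has a \emph{generic} predicate, of which
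every predicate is a substitution instance. It determines a topos, whose
objects are sets with a partial equivalence predicate and whose logic is
computed in the tripos~\cite{HJP,vO}.

Let $\Ult(X)$ be the set of ultrafilters on $X$, and define the functor
\[
 T_n(X)=X\times\Ult(X)^n .
\]
We call $t=(x,U_1,\dots,U_n)$ a \emph{point of level $n$} with \emph{head} $x$.
For $f:X\to Y$ we write $f$ also for $T_n(f)$, and say that $t$ \emph{lies
over} $f(t)$.

Points can be \emph{amalgamated}: if points of $T_n(X)$ and $T_n(Y)$ lie over
the same point of $T_n(Z)$, then some point of $T_n(X\times_ZY)$ lies over
both. Indeed, if ultrafilters $U$ and $V$ have the same image on $Z$, the sets
$A\times_ZB$ with $A\in U$ and $B\in V$ are nonempty and form a filter base.

Let $\A=(\A_1,\dots,\A_n)$ be Boolean subalgebras of $\pow(X)$ with
$|\A_j|\le\beth_j$. The \emph{$\A$-type} of a point is
$(x,U_1\cap\A_1,\dots,U_n\cap\A_n)$. A subset of $T_n(X)$, or a function on it,
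is \emph{supported} by $\A$ if it depends only on the $\A$-type. Supported sets
are closed under complements, countable unions and preimages.

\begin{lemma}\label{lem:support}
\leavevmode
\begin{enumerate}
\item If $\A$ supports $\varphi\subseteq T_n(X)$ and $f:X\to Y$, then
$f[\varphi]$ has a support depending only on $\A$ and $f$.
\item There are a set $\Sigma_n$ and a supported
$\sigma_n\subseteq T_n(\Sigma_n)$ such that every supported subset of any
$T_n(X)$ is the preimage of $\sigma_n$ under a map $X\to\Sigma_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point $(y,V_1,\dots,V_n)$ is in $f[\varphi]$ if and only if some point of
$\varphi$ has a type $(x,p_1,\dots,p_n)$ such that $f(x)=y$ and $f[A]\in V_j$
for all $j$ and $A\in p_j$. For sufficiency, extend the filter base
$\{A\cap f^{-1}B\mid A\in p_j,\ B\in V_j\}$ to an ultrafilter. So the algebras
generated by $\{f[A]\mid A\in\A_j\}$ form a support.

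(2) Let $D_j$ be the compact space $\{0,1\}^{\beth_j}$, let
$D=D_1\times\dots\times D_n$, and let $\Sigma_n=\pow(D)\times D$, with
projections $\pi_j:\Sigma_n\to D_j$. Put
\[
 \sigma_n=\{((H,d),U_1,\dots,U_n)\mid(\lim\nolimits_{U_j}\pi_j)_j\in H\}.
\]
This is supported by the preimages of the clopen subsets of the $D_j$. Given
$\varphi$ with support $\A$, enumerate $\A_j$ in length $\beth_j$, with
repetitions allowed, to obtain $e_j:X\to D_j$. Then $\lim_Ue_j$ encodes
$U\cap\A_j$. So $\varphi$ is the preimage of $\sigma_n$ under
$x\mapsto(H_x,(e_j(x))_j)$, where
$H_x=\{(\lim_{U_j}e_j)_j\mid(x,U_1,\dots,U_n)\in\varphi\}$.
\end{proof}

Now fix $S\subseteq\N$ with $0\in S$ and $|S|\ge2$. From here on, \emph{levels}
are elements of $S$. A level is \emph{inner} if it is not the largest element
of $S$. For $j\ge1$, let $j^-$ be the largest level strictly below $j$. A
\emph{family} on $X$ is a sequence $\varphi=(\varphi_n)_{n\in S}$ of supported
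sets $\varphi_n\subseteq T_n(X)$, which we regard as a single set of points.

Levels are related in two ways. Let $t=(x,U_1,\dots,U_n)$. For a level
$m\ge n$, let $\delta_mt$ be the point of level $m$ obtained by appending
copies of the principal ultrafilter at $x$. For $1\le j\le n$, define
\[
 t\in u_j\varphi\iff
 \{y\in X\mid(y,U_1,\dots,U_{j^-})\in\varphi\}\in U_j .
\]
This condition does not involve the head of $t$. The set on the right depends
only on the traces of $U_1,\dots,U_{j^-}$ on a support, so it has at most
$2^{\beth_{j^-}}\le\beth_j$ possible values. Hence $u_j\varphi$ is supported at
each level $n\ge j$. Preimages of supported sets under $\delta_m$ are also
supported. Both $u_j$ and $\delta_m^{-1}$ commute with finite Boolean
operations and with preimages along maps of sets. Finally, for $t$ of level
$n$,
\begin{equation}\label{eq:delta}
 \delta_mt\in u_j\varphi\iff\delta_{j^-}t\in\varphi\qquad(n<j\le m).
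\end{equation}

\begin{definition}
A family $\varphi$ is \emph{open} if every $t\in\varphi$, of level $n$ say,
satisfies
\begin{itemize}
\item[(O1)] $t\in u_j\varphi$ for $1\le j\le n$;
\item[(O2)] $\delta_mt\in\varphi$ for all levels $m\ge n$.
\end{itemize}
The open families on $X$, ordered by inclusion, form the poset $\Op(X)$.
\end{definition}

\begin{proposition}
With preimage as substitution, $\Op$ is a tripos. Finite meets, countable joins
and existential quantifiers are given by intersections, unions and images.
\end{proposition}

\begin{proof}
Finite intersections, countable unions and preimages of open families are open.
So are images, by Lemma~\ref{lem:support} and the naturality of $u_j$ and
$\delta_m$. For any family $\varphi$ define, for $t$ of level $n$,
\begin{align*}
 t\in\varphi'&\iff\delta_mt\in\varphi\text{ for all levels }m\ge n,\\
 t\in\Box\varphi&\iff t\in\varphi'\text{ and }t\in u_j\varphi'
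 \text{ for }1\le j\le n .
\end{align*}
These are again families. We check that $\Box\varphi$ is open. Let
$t=(x,U_1,\dots,U_n)\in\Box\varphi$ and $j\le n$. Every point
$(y,U_1,\dots,U_{j^-})$ lies in $u_i\varphi'$ for all $i\le j^-$, so it is in
$\Box\varphi$ as soon as it is in $\varphi'$. This gives (O1). For (O2), the
point $\delta_mt$ is in $\varphi'$. It is in $u_j\varphi'$ for $j\le n$ because
$t$ is, and for $j>n$ by~\eqref{eq:delta}.

The operator $\Box$ is monotone, fixes open families, and satisfies
$\Box\varphi\subseteq\varphi$. So $\Box\varphi$ is the largest open subfamily
of $\varphi$. Moreover $\Box$ commutes with preimages. As in the topological
interpretation of intuitionistic logic, we obtain
\[
 (\varphi\to\psi)=\Box(\varphi^c\cup\psi),\qquad
 \forall_f\varphi=\Box(f[\varphi^c]^c),
\]
where ${}^c$ denotes complement. The Beck-Chevalley condition for images is
amalgamation, and for $\forall$ it follows by adjointness. By
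Lemma~\ref{lem:support}, the preimages of the $\sigma_n$ form a family $\sigma$
on $\prod_{n\in S}\Sigma_n$ of which every family is a preimage. Then
$\Box\sigma$ is generic.
\end{proof}

We write $\E_S$ for the resulting topos. Since $\Op(1)$ has exactly two
elements, $\E_S$ is non-degenerate and has no subterminal objects but $0$
and~$1$.

\subsection{The propositional logic of the models}

For a level $n$, let $K_n$ be the Kripke frame with a root $*$ and further
nodes $1,\dots,n$, in which the nodes strictly above $j$ are those $i$ with
$i\le j^-$.

\begin{proposition}\label{prop:frames}
The topos $\E_S$ validates every propositional formula which is valid in $K_n$
for all $n\in S$.
\end{proposition}

\begin{proof}
Fix $t\in T_n(X)$. Say that a family $\varphi$ holds at $*$ if $t\in\varphi$,
and at $j$ if $t\in u_j\varphi$. At each node this respects finite Boolean
operations. Since $u_i\varphi$ does not depend on heads, the definition of
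$\Box$ shows that $\Box\varphi$ holds at a node if and only if $\varphi'$ holds
there and at all nodes above it. In particular an open family holds on an
up-set.

If $\varphi$ is open, then $\delta_mr\in\varphi$ is equivalent to
$r\in\varphi$, by (O1), (O2) and~\eqref{eq:delta}. So
$(\varphi^c\cup\psi)'=\varphi^c\cup\psi$ for open $\varphi$ and $\psi$, and
$\varphi\to\psi$ obeys the Kripke clause for implication. Each point thus gives
a Heyting homomorphism from $\Op(X)$ to the up-sets of some $K_n$, and these
homomorphisms are jointly injective.
\end{proof}

For levels $m<n$, the frame $K_m$ is isomorphic to an up-set of $K_n$. When $S$
is finite, therefore, only the largest frame matters. We shall use four cases.
\begin{center}
\begin{tabular}{ll}
$S$ & $\E_S$ validates the logic of\\ \hline
$\{0,1\}$ & the two-node linear frame, that is, $\G_3$\\
$\{0,2\}$ & the fork\\
$\{0,1,3\}$ & the diamond\\
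$\N$ & all finite linear frames
\end{tabular}
\end{center}

\subsection{Suprema of ordinals}

For $A\subseteq X$, let $[A]$ consist of the points $(x,U_1,\dots,U_n)$ such
that $A\in U_j$ for every $j$ and, if $n$ is inner, $x\in A$. This is an open
family. The operation $[-]$ commutes with preimages and preserves finite
intersections and the empty set. So each set $X$ gives an object
$\widetilde X=(X,[=])$ of $\E_S$. Functions and relations on $X$ induce
functions and relations on $\widetilde X$, and universal Horn sentences about
them remain true.

Let $\st=\bigcup_{k\in\N}[\{k\}]$, the subobject of \emph{standard} elements of
$\widetilde\N$. Countable joins in $\Op$ are stable under substitution, so
$\st$ is a coproduct of countably many copies of $1$. It is therefore a natural
numbers object of $\E_S$.

Inclusions into $[A]$ can be tested on heads.

\begin{lemma}\label{lem:heads}
Let $\varphi\in\Op(X)$. If every point of $\varphi$ of inner level has its head
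in $A$, then $\varphi\subseteq[A]$.
\end{lemma}

\begin{proof}
Let $(x,U_1,\dots,U_n)\in\varphi$ and $j\le n$. By (O1), $U_j$ contains a set
of heads of points of $\varphi$ of the inner level $j^-$. So it contains $A$.
\end{proof}

Let $\kappa=\beth_\omega^+$, a regular cardinal, and let
$\Lambda=\widetilde\kappa$. By preservation of Horn sentences, $\le$ is a
partial order on $\Lambda$, the relation $<$ is transitive and irreflexive, and
$\alpha\le\beta$ implies $\alpha<\beta+1$. The successor map is monotone and
has no fixed point.

A predicate $C\in\Op(Z\times\kappa)$ which respects $[=]$ in its second
argument describes subsets $C_z\subseteq\Lambda$, indexed by $z\in Z$. For
$t=(z,U_1,\dots,U_n)\in T_n(Z)$ of inner level, put
\[
 M(t)=\{\alpha<\kappa\mid
 \text{some point of $C$ over $t$ has head }(z,\alpha)\}.
\]

\begin{lemma}\label{lem:sup}
If $|M(t)|<\kappa$ for all $t$ of inner level, then $\E_S$ validates ``for all
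$z$, the subset $C_z$ has a supremum in $\Lambda$''.
\end{lemma}

\begin{proof}
For $t$ of inner level $n$ define
\[
 s(t)=\sup\bigcup\{M(\delta_mt)\mid m\ge n\text{ an inner level}\}.
\]
By regularity, $s(t)<\kappa$. By (O2) the sets $M(\delta_mt)$ increase with
$m$, so $s(\delta_mt)=s(t)$ for inner $m$.

The function $s$ is supported at each inner level. Indeed, a support of $C_m$
also supports, for each $\alpha$, the set of points of $C_m$ whose head has
second component $\alpha$. By Lemma~\ref{lem:support}(1) the images of these
sets in $T_m(Z)$ have a common support, which supports $M$. Only countably many
levels $m$ enter into $s$.

Define a family $F$ on $Z\times\kappa$ as follows. A point of inner level,
lying over $t$ and with head $(z,\beta)$, belongs to $F$ if $\beta=s(t)$. All
points of the largest level, if there is one, belong to $F$. Then $F'=F$. We
show that $\Box F$ picks out the suprema.

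\emph{Existence.} Given $t=(z,U_1,\dots,U_n)$, let $V_j$ be the image of $U_j$
under the map
\[
 y\longmapsto\bigl(y,\,s(y,U_1,\dots,U_{j^-})\bigr).
\]
Let $\beta=s(t)$ if $n$ is inner, and $\beta=0$ otherwise. The point
$((z,\beta),V_1,\dots,V_n)$ lies over $t$ and belongs to $F$. It belongs to
$u_jF$ because $V_j$ contains the image of the displayed map. Thus
$\exists\beta.\,\Box F(z,\beta)$ is valid.

\emph{Upper bound.} Consider a point of $\Box F(z,\beta)\land C(z,\alpha)$ of
inner level, lying over $t$. Its head satisfies $\alpha\in M(t)$ and
$\beta=s(t)$. By Lemma~\ref{lem:heads} this predicate entails
$[\alpha\le\beta]$.

\emph{Leastness.} Let $B(z,\gamma)$ be
$\forall\alpha.\,(C(z,\alpha)\to[\alpha\le\gamma])$. Let $r\in B$ have inner
level $n$ and head $(z,\gamma)$, and let it lie over $t$. Given an inner
$m\ge n$ and $\alpha\in M(\delta_mt)$, amalgamate $\delta_mr$ with a point of
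$C$ witnessing $\alpha\in M(\delta_mt)$. The result belongs to $B\land C$, so
its head satisfies $\alpha\le\gamma$. Hence $s(t)\le\gamma$. By
Lemma~\ref{lem:heads}, $\Box F(z,\beta)\land B(z,\gamma)$ entails
$[\beta\le\gamma]$.
\end{proof}

In the topos of a tripos, a statement about all subsets of $\Lambda$ holds if
it holds for all indexed subsets $C_z$ as above. To show that all chains have
suprema, we may moreover assume that ``every $C_z$ is a chain'' is valid, by
replacing $C_z$ with $\{\alpha\in C_z\mid C_z\text{ is a chain}\}$. The same
reduction applies to inductive subsets.

\subsection{Knaster-Tarski does not imply Bourbaki-Witt}

\begin{theorem}\label{thm:separation}
The topos $\E_{\{0,1\}}$ satisfies $\G_3$, KT and dependent choice, and
contains a counterexample to BW.
\end{theorem}

\begin{proof}
It validates $\G_3$ by Proposition~\ref{prop:frames}, and hence KT by
Theorem~\ref{thm:godel}.

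\emph{The order $\widetilde\N$ is not inductive.} For this $S$ we have
$[A]_0=A$ and $[A]_1=\{(x,U)\mid A\in U\}$, so $[-]$ also preserves finite
unions. Thus every $\nu\in\widetilde\N$ is either $0$ or the successor of
$\max(\nu-1,0)<\nu$. It follows that $\nu$ is standard if all smaller elements
are. But $\st$ omits the points $(k,U)$ with $U$ non-principal, so induction
fails for $\st$.

\emph{Every inductive subset of $\Lambda$ has a supremum.} Suppose that ``every
$C_z$ is inductive'' is valid. The only inner level is $0$, so by
Lemma~\ref{lem:sup} it suffices to show that $|M(z)|<\kappa$ for each $z\in Z$.
Substituting $z$ gives an inductive subobject $D\in\Op(\kappa)$ of $\Lambda$
with $D_0=M(z)$. Let $\A_1$ support $D_1$. If $|D_0|=\kappa>2^{\beth_1}$, there
is a strictly increasing $h:\N\to D_0$ whose values all belong to the same
members of $\A_1$. For any $(k,U)\in T_1(\N)$, the point $h(k,U)$ then has the
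same type as $\delta_1(h(k))$, which is in $D$ by (O2). So $h^{-1}D=\top$. This
means that $h$ embeds $\widetilde\N$ in the inductive order $D$, which is
impossible.

Lemma~\ref{lem:bound}, with $b(C)=\sup C+1$, now gives a counterexample to BW.

\emph{Dependent choice.} Let $A$ be an object with underlying set $X$, and let
$R_z$ be relations on $A$ indexed by $z\in Z$. Let $R^k\in\Op(Z\times X^{k+1})$
say that $R_z$ is total and that $x_0,\dots,x_k$ is an $R_z$-path in $A$. Then
$R^k$ is the image of $R^{k+1}$. Let $\rho$ be the family on $Z\times X^\N$
obtained by intersecting the preimages of all the $R^k$. It satisfies (O2), so
\[
 (\Box\rho)_0=\rho_0,\qquad(\Box\rho)_1=\{(w,U)\in\rho_1\mid\rho_0\in U\}.
\]
We claim that $\Box\rho$ has image $R^0$. By dependent choice in $\Set$,
$\rho_0$ projects onto each $R^k_0$. A point of $R^0_1$ lifts successively to
compatible points $(w_k,U_k)\in R^k_1$. By (O1), $R^k_0\in U_k$, so $\rho_0$
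meets the preimage of every member of every $U_k$. These preimages form a
filter base, so some ultrafilter $U$ contains them all together with $\rho_0$.
If $w$ is the common extension of the $w_k$, then $(w,U)\in\Box\rho$, which
proves the claim.

The coordinates $x_k$ define a sequence of morphisms to $A$ from the subobject
$\Box\rho$ of the constant object on $Z\times X^\N$. Since the natural numbers
object is a coproduct of copies of $1$, they combine into an internal infinite
$R_z$-path starting at $x_0$.
\end{proof}

By~\cite[\S3.3]{BL}, the trichotomous ordinals of $\E_{\{0,1\}}$ form a set. So
the ordinal criterion for the failure of BW does not extend to KT.

\subsection{Knaster-Tarski fails in the other three models}

\begin{theorem}\label{thm:failure}
Suppose that $S$ is infinite, or that its two largest elements differ by at
least $2$. Then $\Lambda$ is chain-complete in $\E_S$, and its successor map is
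a counterexample to KT.
\end{theorem}

\begin{proof}
Suppose that ``every $C_z$ is a chain'' is valid, that is,
\begin{equation}\label{eq:chain}
 C(z,\xi)\land C(z,\zeta)\subseteq[\xi\le\zeta]\cup[\zeta\le\xi].
\end{equation}
By Lemma~\ref{lem:sup} it is enough to rule out a point $t\in T_n(Z)$ of inner
level with $|M(t)|=\kappa$. Given such a point, let $z$ be its head, let $m$ be
the next level after $n$, and let $\A$ support $C_m$. Since
$\kappa>2^{\beth_m}$, there are $\alpha<\beta$ in $M(t)$ such that $(z,\alpha)$
and $(z,\beta)$ belong to the same members of $\A_m$.

Choose $r_\alpha,r_\beta\in C_n$ over $t$ with these two heads. By (O2),
$\delta_mr_\alpha$ and $\delta_mr_\beta$ belong to $C_m$. Exchange their last
ultrafilters, which are principal at $(z,\alpha)$ and $(z,\beta)$. This does
not change their $\A$-types, so the two new points are still in $C_m$, and both
still lie over $\delta_mt$. Amalgamate them to a point $r$ of the left-hand
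side of~\eqref{eq:chain}.

The $m$-th ultrafilter of $r$ is principal at $(z,\beta,\alpha)$, so
$r\notin[\xi\le\zeta]$. The head of $r$ is $(z,\alpha,\beta)$, and for $n<j<m$
its $j$-th ultrafilter is principal at $(z,\alpha,\beta)$. By hypothesis either
$m$ is inner or there is such a $j$. In both cases $r\notin[\zeta\le\xi]$,
contradicting~\eqref{eq:chain}.
\end{proof}

\subsection{The counterexamples persist in IZF}

We use two published results. Every tripos over $\Set$ is isomorphic to the
tripos of an implicative algebra $\mathbb A$, so that predicates on $Z$ are
represented by functions $Z\to\mathbb A$ \cite[Theorem~1.1]{Miq}. Every
implicative algebra gives a model of IZF whose elements are \emph{names}, that
is, functions from sets of names to $\mathbb A$ \cite[\S4]{MM}. (As remarked
there, no inaccessible cardinal is needed if the names form a proper class.) In
this model a formula, evaluated at $Z$-indexed names, gives a predicate on $Z$.
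The connectives are those of the tripos, and a quantifier bounded by a name $c$
is the tripos quantifier over $v\in\operatorname{dom}c$, relativised to $c(v)$.
Write $V_S$ for the model obtained from $\Op$. It satisfies every propositional
schema that $\E_S$ validates.

\begin{proposition}\label{prop:izf}
The model $V_{\{0,1\}}$ contains a counterexample to BW. For $S$ as in
Theorem~\ref{thm:failure}, the model $V_S$ contains a counterexample to KT.
\end{proposition}

\begin{proof}
We find a copy of $\Lambda$ in $V_S$. For $\gamma<\kappa$, let $\check\gamma$
be the name with domain $\{\check\xi\mid\xi<\gamma\}$ and constant value
$\top$. Let $e\in\Op(\kappa^2)$ be the predicate
``$\check\gamma=\check\gamma'$''. It entails
$\forall x\in\check\gamma\,\exists y\in\check\gamma'.\,x=y$, which gives the
following lifting property. Every point on
$\{(\gamma,\gamma',\xi)\mid\xi<\gamma\}$ lying over a point of $e$ lifts to a
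point on $\{(\gamma,\gamma',\xi,\xi')\mid\xi<\gamma,\ \xi'<\gamma'\}$ whose
projection to $(\xi,\xi')$ is in $e$.

Call a point on $\kappa^2$ \emph{infinite} if each of its ultrafilters contains
$\{(\gamma,\gamma')\mid\gamma>k\}$ for every $k\in\N$. We claim that the head
of an infinite point of $e$ satisfies $\gamma\le\gamma'$. Otherwise take an
infinite point of $e$ with head $\gamma>\gamma'$ and $\gamma'$ least. Lift it
to a point on the set of triples, with head $(\gamma,\gamma',\gamma')$, whose
ultrafilters contain $\{\xi>k\}$ for all $k\in\N$. Such ultrafilters exist
because the original ones contain each $\{\gamma>k+1\}$. The lifting property
then gives an infinite point of $e$ with head $(\gamma',\xi')$ and
$\xi'<\gamma'$, contrary to minimality.

For $\alpha<\kappa$ let $a_\alpha=\check\gamma$, where $\gamma=\omega+\alpha$.
By the claim and symmetry, every point of the predicate ``$a_\alpha=a_\beta$''
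has a head with $\alpha=\beta$. By Lemma~\ref{lem:heads} this predicate entails
$[\alpha=\beta]$.

Let $a$ be the name with domain $\{a_\alpha\mid\alpha<\kappa\}$ and constant
value $\top$. The predicates $[=]$, $[\le]$, $[<]$ and $[\beta=\alpha+1]$
respect equality of the names $a_\alpha$, so they define relations on $a$.
Indexed names $c_z$ for subsets of $a$ give the predicate
``$a_\alpha\in c_z$''. Conversely, a predicate on $Z\times\kappa$ respecting
equality of names is represented by a function $C:Z\times\kappa\to\mathbb A$,
and comes from the names $c_z:a_\alpha\mapsto C(z,\alpha)$. Hence quantifiers
over elements and subsets of the quotient $a/[=]$ in $V_S$ are computed exactly
as for $\Lambda$ in $\E_S$.

In particular the statements ``every chain has a supremum'' and ``every
inductive subset has a supremum'' transfer, along with the properties of the
orders and the successor map. These give the counterexamples as before.
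\end{proof}

\subsection{Which logics prove the principles?}

\begin{theorem}\label{thm:main}
Let $T$ be either IZF or intuitionistic higher-order logic with natural
numbers, and let $L$ be an intermediate logic.
\begin{enumerate}
\item $T+L$ proves KT if and only if $L=\G_n$ for some finite $n\ge2$.
\item $T+L$ proves BW if and only if $L$ is classical.
\end{enumerate}
Whenever $T+L$ does not prove one of the principles, it is consistent with a
counterexample to it. In particular, $T+\mathrm{KT}$ is consistent with a
counterexample to BW.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:godel} to the syntactic topos of $\G_n$ with a generic
chain-complete poset and monotone map. This yields a higher-order derivation of
KT from $\G_n$, which can also be read in IZF. If $L$ is none of the $\G_n$,
then by Lemma~\ref{lem:logics} and Proposition~\ref{prop:frames} it holds in
$\E_S$ and $V_S$ for one of $S=\{0,2\}$, $\{0,1,3\}$ or $\N$. These models
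contain counterexamples to KT, by Theorem~\ref{thm:failure} and
Proposition~\ref{prop:izf}.

Classical logic proves BW without choice, by iteration along a Hartogs ordinal.
Any other $L$ is contained in $\G_3$ by Lemma~\ref{lem:logics}, so it holds in
$\E_{\{0,1\}}$ and $V_{\{0,1\}}$. These models satisfy KT by the first part,
and contain counterexamples to BW by Theorem~\ref{thm:separation} and
Proposition~\ref{prop:izf}.
\end{proof}

\end{document}
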